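\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title{Rational cycles of the maps $z^{-d}+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniform boundedness of preperiodic points over a fixed number field was recently proved by Zhang for the polynomials $z^d+c$ with $d\ge4$. We prove it for the rational maps $z^{-d}+c$ with $d\ge 3$. For the quadratic family $z^{-2}+c$ we bound all periods other than powers of $2$. Over $\QQ$ we determine these periods completely: the only rational cycle whose length is not a power of $2$ is the critical $3$-cycle of $z^{-2}-1$. The proofs involve collisions of periodic points modulo primes, non-archimedean dynamics, and rational points on Fermat curves and on products of elliptic curves.
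\end{abstract}

\maketitle

\section{Introduction}

We study the rational periodic points of the maps
\[
f_c(z)=z^{-d}+c,\qquad d\ge2 .
\]
Each $f_c$ has exactly two critical points, $0$ and $\infty$, and sends the first to the second.

Let $f$ be a rational map defined over a number field $K$, and write $f^n$ for its $n$-th iterate. A point $P\in\PP^1(K)$ is \emph{preperiodic} if its orbit is finite. Its \emph{preperiod} is then the least $m\geq0$ for which $f^m(P)$ is periodic, and its \emph{eventual period} is the length of the cycle through $f^m(P)$. The set of such points is denoted $\PrePer(f,K)$. Morton and Silverman \cite{MS94} conjectured that $|\PrePer(f,K)|$ is bounded in terms of $\deg f\ge 2$ and $[K:\QQ]$.

The conjecture is difficult even for a fixed field and a one-parameter family. For $z^2+c$ over $\QQ$, cycles of length $4$ and $5$ have been excluded (\cite{Morton98}, \cite{FPS}), as have cycles of length $6$ under the conjecture of Birch and Swinnerton-Dyer (\cite{Stoll}). Looper \cite{Looper} treated $z^d+c$ assuming conjectures of $abc$ type. Ingram \cite{Ingram} and Pasten \cite{Pasten} obtained unconditional bounds for families in which the parameter is a rational function with suitable poles.

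The work closest to ours is that of Zhang \cite{Zhang}, who proves uniform boundedness over each number field for $z^d+c$ with $d\geq4$, together with partial results in the remaining cases. He shows that ratios of periodic points give rational points on finitely many twists of a Fermat curve. When $d=4$ that curve is elliptic, and he passes to a subvariety of its square. Both ideas are used below.

Two things change for $z^{-d}+c$. The Fermat exponent rises from $d-1$ to $d+1$, which brings degrees $2$ and $3$ within reach. On the other hand, $\infty$ is no longer a fixed point, so ratios have to be replaced by cross-ratios. When $d\le3$, the cross-ratios that we use involve two points of the same cycle. These may collide modulo any number of primes of good reduction, and each collision twists the Fermat curve. Our main task is to choose points for which the twists cancel or multiply to a square. This can always be done when $d=3$. When $d=2$ it can be done unless the period is a power of $2$, and \emph{we do not settle that case}.

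The paper is arranged as follows. The results are stated in \S\ref{Ssummary}, and the Diophantine input is collected in \S\ref{Sprelim}. In \S\ref{Sgood} and \S\ref{Sbad} we compute distances between the points of a cycle at primes of good and bad reduction. We bound periods in \S\ref{Speriods} and preperiods in \S\ref{Stails}. In \S\ref{SQ} we specialize to $z^{-2}+c$ over $\QQ$.

\section{Organization and summary of main results}\label{Ssummary}

\subsection{Degree at least three}

\begin{thmx}\label{TA} (Corollary \ref{Cmain})
Let $K$ be a number field and let $d\ge3$. There is a constant $B=B(K,d)$ such that
\[
|\PrePer(z^{-d}+c,K)|\le B\qquad\text{for all }c\in K .
\]
\end{thmx}

\begin{rem}
The constant depends on $K$, and not only on its degree. Also, $f_c$ is conjugate to $1+az^{-d}$ with $a=c^{-d-1}$ when $c\ne0$; see \cite{GJ} for arithmetic questions about these maps when $d=2$. Theorem \ref{TA} does not cover arbitrary $a\in K$, just as a theorem on $z^d+c$ does not cover all the maps $1+az^d$.
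\end{rem}

\subsection{The quadratic family}

For $t\neq0$, let $E_t$ be the elliptic curve $x^3+y^3=t$, with origin the point $(1:-1:0)$ at infinity.

\begin{thmx}\label{TB} (Proposition \ref{Pd2} and Corollary \ref{Cmain})
Let $K$ be a number field.
\begin{enumerate}
\item The number of points of $\PrePer(z^{-2}+c,K)$ whose eventual period is not a power of $2$ is bounded independently of $c\in K$.
\item There is a finite extension $L/K$ with the following property. If the ranks of the groups $E_t(L)$, for $t\in K^*$, are bounded, then $|\PrePer(z^{-2}+c,K)|$ is bounded independently of $c\in K$.
\end{enumerate}
\end{thmx}

\subsection{Cycles over the rational numbers}

\begin{thmx}\label{TC} (Theorem \ref{TQ})
Let $c\in\QQ$, and suppose that $z^{-2}+c$ has a cycle of length $N\ge2$ in $\PP^1(\QQ)$. Then $(c,N)=(0,2)$, or $(c,N)=(-1,3)$, or $N$ is a power of $2$ with $N\geq4$.
\end{thmx}

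\begin{rem}
No single completion of $\QQ$ accounts for Theorem \ref{TC}. Let $p$ be a prime and let $c=-p^{-2k}$ with $k$ large. The inverse branches $\pm p^k(1+p^{2k}z)^{-1/2}$ of $z^{-2}+c$ contract $\ZZ_p$ into two disjoint discs, so there are cycles of every length over $\QQ_p$. The same happens over the reals when $c$ is large and negative.
\end{rem}

\section{Preliminaries}\label{Sprelim}

\subsection{Number fields}

For Theorems \ref{TA} and \ref{TB} we may enlarge $K$, so we assume that it contains the group $\mu_d$ of $d$-th roots of unity. Fix a finite set $S$ of places of $K$ that contains the archimedean places and those dividing $d$, and for which the ring of $S$-integers is principal. Finite places are identified with their normalized valuations. A place $v\notin S$ is called \emph{good} for $c\in K$ if $v(c)\ge0$, and \emph{bad} otherwise.

Let $L$ be the field obtained from $K$ by adjoining the $(d+1)$-st roots of a finite set of generators of the group of $S$-units. It does not depend on $c$.

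\begin{lemma}\label{Lkummer}
Let $e\mid d+1$ and $x\in K^*$. If $e\mid v(x)$ for all $v\notin S$, then $x$ is an $e$-th power in $L$.
\end{lemma}

\begin{proof}
The element $x$ is the product of an $S$-unit and an $e$-th power in $K$.
\end{proof}

\subsection{Cross-ratios}

For $P=(X:Y)$ and $Q=(X':Y')$, put $[P,Q]=XY'-X'Y$. For distinct points $A,B,C$, define
\begin{equation}\label{Ecross}
\chi=\chi(A,B,C;P)=\frac{[A,B][C,P]}{[A,C][B,P]},\qquad\text{so that}\qquad
1-\chi=\frac{[A,P][B,C]}{[A,C][B,P]} .
\end{equation}
As a function of $P$, this is the M\"obius transformation that takes $C,A,B$ to $0,1,\infty$.

Given a finite place $v$, scale the coordinates of each point to have minimal valuation $0$, and put $\delta_v(P,Q)=v([P,Q])\geq 0$. Thus $\delta_v(P,Q)>0$ exactly when $P$ and $Q$ collide modulo $v$. One has
\[
\delta_v(P,R)\ge\min\{\delta_v(P,Q),\delta_v(Q,R)\},
\]
and $v(\chi)$ and $v(1-\chi)$ are read off from \eqref{Ecross} by replacing each bracket with $\delta_v$.

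\subsection{Rational points}

We use the theorem of Faltings \cite{Faltings} that a curve of genus at least $2$ has finitely many points over a number field. We also use the following special case of R\'emond's quantitative form of the Mordell--Lang theorem.

\begin{thm}[{\cite[Th\'eor\`eme 1.2]{Remond}}]\label{Tremond}
Fix an abelian variety $\mathcal A$ over $\ol\QQ$, a symmetric ample line bundle on it, and an integer $D$. There is a constant $C_0$ such that $|Z(\ol\QQ)\cap\Gamma|\le C_0^{\,r+1}$ for every irreducible curve $Z\subset\mathcal A$ of degree at most $D$ and geometric genus at least $2$, and every subgroup $\Gamma\subset\mathcal A(\ol\QQ)$ of finite rank $r$.
\end{thm}

\begin{lemma}\label{Ltwo}
Let $E$ be an elliptic curve over $\ol\QQ$, and let $\pi:E\to\PP^1$ be a cover with branch locus $\{0,1,\infty\}$. There is a constant $C_1$ with the following property. Let $\Gamma\subset E(\ol\QQ)$ be a subgroup of finite rank $r$, and let $(A,B,C)$ and $(A',B',C')$ be triples of distinct points of $\PP^1(\ol\QQ)$ with $\{A,B,C\}\ne\{A',B',C'\}$. Then at most $C_1^{\,r+1}$ points $P$ satisfy both
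\[
\chi(A,B,C;P)\in\pi(\Gamma)\qquad\text{and}\qquad\chi(A',B',C';P)\in\pi(\Gamma).
\]
\end{lemma}

\begin{proof}
The second cross-ratio is obtained from the first by an element $\mu\in\PGL_2(\ol\QQ)$ that does not preserve the set $\{0,1,\infty\}$. Let $Z_\mu\subset E\times E$ be the pullback of the graph of $\mu$ by $\pi\times\pi$. Its divisor class does not depend on $\mu$, so the number and the degrees of its components are bounded. Distinct points $P$ give distinct points of $Z_\mu\cap(\Gamma\times\Gamma)$. By Theorem \ref{Tremond}, it is enough to show that the normalization $Z$ of each component has genus at least $2$.

Both projections $p_1,p_2:Z\to E$ are nonconstant, so the genus is positive. If it were $1$, then $p_1$ and $p_2$ would be unramified. The maps $\pi\circ p_1$ and $\pi\circ p_2=\mu\circ\pi\circ p_1$ would then both have branch locus $\{0,1,\infty\}$, and $\mu$ would preserve this set.
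\end{proof}

We apply Lemma \ref{Ltwo} to two covers: the curve $x^3+y^3=1$ with $\pi=x^3$, and the smooth model of $y^2=1-x^4$ with $\pi=y^2$.

\section{Good reduction}\label{Sgood}

From here to the end of \S\ref{Speriods}, let $c\in K$, and let $(z_i)_{i\in\ZZ/N\ZZ}$ be a cycle of length $N\geq2$ in $\PP^1(K)$, with $f_c(z_i)=z_{i+1}$. Put
\[
\Lambda=\{\zeta z_i:\ \zeta\in\mu_d,\ i\in\ZZ/N\ZZ\}\subset\PP^1(K).
\]
Since $f_c(\zeta z_i)=z_{i+1}$, the set $\Lambda$ is mapped into itself, and $\zeta z_i\ne\zeta'z_j$ whenever $i\ne j$.

The next result describes all collisions between such points at a good place. It is an instance of the dynamical units of Narkiewicz \cite{Narkiewicz} and Morton--Silverman \cite{MS95}.

\begin{prop}\label{Pgood}
Let $v$ be good for $c$, and let $i\ne j$.
\begin{enumerate}
\item If $\zeta,\zeta'\in\mu_d$ are distinct, then $\delta_v(\zeta z_i,\zeta'z_j)=0$.
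\item For $\zeta\in\mu_d$, the number $\delta_v(\zeta z_i,\zeta z_j)$ depends only on $\gcd(i-j,N)$.
\end{enumerate}
\end{prop}

\begin{proof}
In homogeneous coordinates, $f_c(X:Y)=(cX^d+Y^d:X^d)$. As $v(c)\ge0$, this formula preserves coordinates of minimal valuation $0$. Moreover,
\[
[f_c(P),f_c(Q)]=X'^dY^d-X^dY'^d=-\prod_{\zeta\in\mu_d}[P,\zeta Q].
\]
Therefore
\begin{equation}\label{Esum}
\delta_v(z_{i+1},z_{j+1})=\delta_v(z_i,z_j)+\sum_{\zeta\ne1}\delta_v(z_i,\zeta z_j).
\end{equation}
All terms are finite and nonnegative. Going once around the cycle shows that the last sum in \eqref{Esum} vanishes. Since multiplication by an element of $\mu_d$ preserves $\delta_v$, this gives (1). It also shows that $\delta_v(\zeta z_i,\zeta z_j)=\delta_v(z_0,z_{i-j})$.

By the ultrametric inequality, $\{k:\delta_v(z_0,z_k)\ge s\}$ is a subgroup of $\ZZ/N\ZZ$ for every $s$. So $\delta_v(z_0,z_k)$ depends only on the subgroup generated by $k$, which gives (2).
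\end{proof}

\section{Bad reduction}\label{Sbad}

At a bad place the cycle lies in a region where $f_c$ expands distances by a fixed $(d+1)$-st power.

\begin{prop}\label{Pbad}
Let $v$ be bad for $c$. If $\chi$ is the cross-ratio of four distinct points of $\Lambda$, then $v(\chi)$ and $v(1-\chi)$ are divisible by $d+1$.
\end{prop}

\begin{proof}
Write $|\cdot|$ for an absolute value attached to $v$, and put $R=|c|>1$ and $\rho=R^{-1/d}<1$. If $|z|\ne\rho$, then $|f_c(z)|\ge R$, so $f_c^2(z)$ lies in the disc $|w-c|\le R^{-d}$. This disc is mapped into itself, and on it
\[
|f_c(w)-f_c(w')|=|w^d-w'^d|\,R^{-2d}\le R^{-d-1}|w-w'| .
\]
Hence it contains no cycle of length at least $2$. It follows that every point of $\Lambda$ has absolute value $\rho$. Put $m=v(z_0)\in\ZZ$.

Let $x\ne y$ be points of $\Lambda$, so that $|x-y|\le\rho$. Suppose that $|x-y|<\rho$. Since $v\nmid d$, we have $|x-\zeta y|=\rho$ for all $\zeta\ne1$ in $\mu_d$, and so
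\[
|f_c(x)-f_c(y)|=|x^d-y^d|\,\rho^{-2d}=\rho^{-(d+1)}|x-y| .
\]
The images are again distinct points of $\Lambda$. After finitely many repetitions of this step, the distance must be exactly $\rho$. Thus $v(x-y)\equiv m\pmod{d+1}$ for all distinct $x,y\in\Lambda$. Each expression in \eqref{Ecross} has two differences in its numerator and two in its denominator, and the result follows.
\end{proof}

\section{Bounds on periods}\label{Speriods}

Fix a primitive $d$-th root of unity $\zeta$.

\subsection{Degree at least four}

In this range all collisions can be avoided.

\begin{prop}\label{Pd4}
If $d\ge4$, then $N$ is bounded in terms of $K$ and $d$.
\end{prop}

\begin{proof}
Assume that $N\geq4$. For $l\notin\{0,1,2\}$, let $\chi_l=\chi(z_0,\zeta z_1,\zeta^2z_2;\zeta^3z_l)$. The roots of unity $1,\zeta,\zeta^2,\zeta^3$ are distinct, so by Proposition \ref{Pgood}(1) both $\chi_l$ and $1-\chi_l$ are units at every good place. By Proposition \ref{Pbad} and Lemma \ref{Lkummer}, they are $(d+1)$-st powers in $L$. The $\chi_l$ are distinct, so the curve $x^{d+1}+y^{d+1}=1$ has at least $N-3$ points over $L$. This curve has genus at least $6$, and Faltings' theorem bounds $N$.
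\end{proof}

\subsection{Degree three}

There are now only three roots of unity. We allow two collisions and arrange that they have the same order at every good place.

\begin{prop}\label{Pd3}
If $d=3$, then $N$ is bounded in terms of $K$.
\end{prop}

\begin{proof}
Assume that $N\ge5$, and let $I$ be the set of $l\in\ZZ/N\ZZ$ with $l\notin\{0,1\}$ and
\[
\gcd(l-2,N)=\gcd(l-4,N)=1 .
\]
By the Chinese remainder theorem,
\[
|I|\ \ge\ \frac N2\prod_{p\mid N,\ p>2}\Bigl(1-\frac2p\Bigr)-2,
\]
which tends to infinity with $N$.

Let $l\in I$ and $j\in\{2,4\}$, and put $\chi=\chi(z_0,z_1,\zeta z_j;\zeta z_l)$. At a good place, Proposition \ref{Pgood} gives
\[
v(\chi)=\delta_v(z_0,z_1)+\delta_v(\zeta z_j,\zeta z_l)=2\,\delta_v(z_0,z_1),\qquad v(1-\chi)=0 .
\]
At a bad place, both valuations are divisible by $4$. By Lemma \ref{Lkummer}, there are $x,y\in L$ with $\chi=y^2$ and $1-\chi=x^4$.

Hence $\chi\in\pi(E(L))$, where $E$ is the elliptic curve $y^2=1-x^4$ with origin $(0,1)$, and $\pi=y^2$. The group $E(L)$ is finitely generated and independent of $c$. Lemma \ref{Ltwo}, applied to the triples $(z_0,z_1,\zeta z_2)$ and $(z_0,z_1,\zeta z_4)$, now bounds $|I|$, and therefore $N$.
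\end{proof}

\subsection{Degree two}

Here we take three points of the cycle, so that each product of two brackets in \eqref{Ecross} contains exactly one possible collision.

\begin{lemma}\label{Ltwist}
Let $d=2$. Suppose that $N=\ell M$, where $\ell$ is an odd prime or $\ell=4$. There is $t\in K^*$, equal to $1$ if $\ell$ is odd, with the following property. For all $i$ and all $l\notin\{i,i+M,i+2M\}$, the cross-ratio
\[
\chi=\chi(z_i,z_{i+M},z_{i+2M};-z_l)
\]
satisfies $v(t\chi)\equiv v(t(1-\chi))\equiv0\pmod3$ for all $v\notin S$.
\end{lemma}

\begin{proof}
At a good place, Proposition \ref{Pgood} gives
\[
v(\chi)=v(1-\chi)=\delta_v(z_0,z_M)-\delta_v(z_0,z_{2M}).
\]
The right side does not depend on $i$ or $l$, and it vanishes for all but finitely many $v$. If $\ell$ is odd it vanishes for all good $v$, because $\gcd(M,N)=\gcd(2M,N)$; we then take $t=1$. In general the ring of $S$-integers is principal, so we may choose $t$ with $v(t)=-v(\chi)$ at the good places and $v(t)=0$ at the bad places. Proposition \ref{Pbad} completes the proof.
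\end{proof}

\begin{prop}\label{Pd2}
Let $d=2$ and $N\geq3$. Then $N\le 6+C_1^{\,1+\rank E_t(L)}$ for some $t\in K^*$, where $C_1$ is an absolute constant. If $N$ is not a power of $2$, one may take $t=1$.
\end{prop}

\begin{proof}
We may assume that $N>6$. Let $\ell$ be an odd prime factor of $N$ if there is one, and let $\ell=4$ otherwise. Take $M$ and $t$ as in Lemma \ref{Ltwist}. For each cross-ratio $\chi$ in that lemma, $t\chi=x^3$ and $t(1-\chi)=y^3$ for some $(x,y)\in E_t(L)$.

Dividing $x$ and $y$ by a fixed cube root of $t$ identifies $E_t(L)$ with a subgroup $\Gamma\subset E_1(\ol\QQ)$ of the same rank, and $\chi\in\pi(\Gamma)$ for $\pi=x^3$. The index sets $\{0,M,2M\}$ and $\{1,M+1,2M+1\}$ are different, since a three-element subset of $\ZZ/N\ZZ$ is not invariant under translation by $1$ when $N>3$. At least $N-6$ indices $l$ lie in neither set. Apply Lemma \ref{Ltwo} to the two corresponding triples and the points $-z_l$.
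\end{proof}

\section{Bounds on preperiods}\label{Stails}

For $z^d+c$, Doyle and Poonen \cite{DP} pass from periodic to preperiodic points by means of the curves that parametrize preperiodic points. We do the same for $z^{-d}+c$, using a direct estimate of the genus.

\begin{lemma}\label{Lgenus}
Let $d\geq2$ and let $c$ be an indeterminate. There is an integer $m_0=m_0(d)$ with the following property. If $z\in\PP^1(\ol{\CC(c)})$ is preperiodic for $f_c$ with preperiod $m>m_0$, then the function field $\CC(c,z)$ has genus at least $2$.
\end{lemma}

\begin{proof}
Put $a=c^{-d-1}$ and $u=z/c$. Then $u$ has preperiod $m$ for the map $g(w)=1+aw^{-d}$. Write $u_j=g^j(u)$, $F=\CC(a,u)$ and $D=[F:\CC(a)]$.

Choose any $\CC(a)$-embedding of $F$ into the field of Puiseux series in $a$, with $|a|<1$, and put $\varepsilon=|a|^{1/d}$. The disc $U=\{|w-1|<1\}$ is mapped into itself by $g$, which multiplies distances in $U$ by $|a|$. So $U$ contains exactly one preperiodic point, namely a fixed point $\alpha\in\CC[\![a]\!]$. The preimages of $\alpha$ are the points $\zeta\alpha$ with $\zeta\in\mu_d$. Every point with $|w|>1$, including $\infty$, is mapped into $U$. It follows that all preperiodic points satisfy $|w|\le1$. Consequently, for each $j$ there are two possibilities:
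\begin{itemize}
\item $u_{j+1}=\alpha$ and $u_j\in\mu_d\,\alpha$; or
\item $|u_{j+1}-1|=1$, and $u_j^d=a/(u_{j+1}-1)$ gives $|u_j|=\varepsilon$.
\end{itemize}
The second holds for all $j\le m-2$, and for all $j$ if the orbit does not reach $\alpha$. On the disc $\Delta=\{|w|\le\varepsilon\}$, the $d$ inverse branches of $g$ are
\[
\varphi_\zeta(w)=\zeta(-a)^{1/d}(1-w)^{-1/d}.
\]
They map $\Delta$ into itself and multiply distances by $\varepsilon$.

We first estimate the genus in terms of $D$. A cycle contained in $\Delta$ consists of fixed points of compositions of the $\varphi_\zeta$, so it lies in the complete field $\Omega=\CC(\!(a^{1/d})\!)$. The only other possible cycle is $\{\alpha\}$. Working backwards along the orbit gives $u\in\Omega$. This holds for every embedding, so each place of $F$ above $a=0$ has ramification index dividing $d$. There are at least $D/d$ such places. Since $d$ and $d+1$ are coprime, each of them is totally ramified in the extension $F(c)/F$, which therefore has degree $d+1$. By the Riemann--Hurwitz formula, the genus $\gamma$ of $F(c)=\CC(c,z)$ satisfies
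\[
2\gamma-2\ge-2(d+1)+D .
\]

It remains to bound $m$ when $D\le2d+2$. Regard the $u_j$ as functions on the curve with function field $F$. Then $d\deg u_j\le D+\deg u_{j+1}$. Taking the maximum over the finite orbit gives $\deg u_j\le D$ for all $j$.

Let $k=2dD$. The points $u_j$ with $0\le j\le m-2-k$ are distinct, and each lies in one of the $d^k$ discs $\varphi_{\zeta_1}\circ\cdots\circ\varphi_{\zeta_k}(\Delta)$, which have diameter $\varepsilon^{k+1}$. If two of them lay in the same disc, their difference would vanish at a place of $F$ to order at least $(k+1)/d>2D$. This is impossible for a nonzero function of degree at most $2D$. Hence $m\le d^k+k+1$, and we take for $m_0$ the value of this bound at $D=2d+2$.
\end{proof}

\begin{prop}\label{Ptails}
Let $d\ge2$ and $n\ge1$. The number of points of $\PrePer(f_c,K)$ of eventual period $n$ is bounded independently of $c\in K$.
\end{prop}

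\begin{proof}
Let $m=m_0+1$, and consider the curve $f_c^{m+n}(z)=f_c^m(z)$ in $\AA^1\times\PP^1$. Each of its geometric components dominates the $c$-line, because every $f_c$ has degree $d$. Suppose that $f_c$ has a $K$-rational point of eventual period $n$ and preperiod at least $m$. Some iterate $z$ of this point has preperiod exactly $m$. Then $(c,z)$ lies on a component whose generic point has preperiod exactly $m$, and that component has genus at least $2$ by Lemma \ref{Lgenus}.

By Faltings' theorem, this occurs for only finitely many $c\in K$. For each of these, $\PrePer(f_c,K)$ is finite by Northcott's theorem. For every other $c$, the points to be counted satisfy $f_c^{m+n}(z)=f_c^m(z)$, an equation with at most $d^{m+n}+d^m$ solutions.
\end{proof}

\begin{cor}\label{Cmain}
Theorems \ref{TA} and \ref{TB} hold.
\end{cor}

\begin{proof}
In each case, Proposition \ref{Pd4}, \ref{Pd3} or \ref{Pd2} shows that only finitely many eventual periods occur among the points being counted. Apply Proposition \ref{Ptails} to each of these periods.
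\end{proof}

\section{The quadratic family over the rational numbers}\label{SQ}

In this section $d=2$, $K=\QQ$ and $S=\{2,\infty\}$. We use two classical facts.
\begin{enumerate}
\item[(i)] The equations $X^3+Y^3=Z^3$ and $X^3+Y^3=4Z^3$ have no rational solutions with $XYZ\ne0$. All such solutions of $X^3+Y^3=2Z^3$ have $X=Y$. This is due to Euler and Legendre; see \cite[Chapter 15]{Mordell}.
\item[(ii)] The curve $y^2=x^6+2x^5+5x^4+10x^3+10x^2+4x+1$ is the modular curve $X_1(18)$. Its only rational points are the six cusps, at which $x\in\{0,-1,\infty\}$; see \cite{Poonen} and \cite{Mazur}.
\end{enumerate}
Let $H=\{-1,2,\tfrac12\}$ be the set of harmonic cross-ratios.

\begin{lemma}\label{Lharmonic}
Let $\chi\in\QQ\setminus\{0,1\}$. If $v_p(\chi)$ and $v_p(1-\chi)$ are divisible by $3$ for all odd primes $p$, then $\chi\in H$.
\end{lemma}

\begin{proof}
Clearing denominators in $\chi+(1-\chi)=1$ gives a relation among three pairwise coprime integers, exactly one of which is even. Each is a power of $2$ times a cube. The relation can therefore be written $X^3+Y^3=2^jZ^3$, with $X,Y$ coprime, $XYZ\neq0$ and $j\in\{0,1,2\}$. By (i), $X=Y=\pm1$. So the three integers have absolute values $1,1,2$.
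\end{proof}

\begin{thm}\label{TQ}
If $c\in\QQ$ and $z^{-2}+c$ has a rational cycle of length $N\geq2$, then $(c,N)$ is $(0,2)$ or $(-1,3)$, or $N$ is a power of $2$ with $N\ge4$.
\end{thm}

\begin{proof}
Suppose first that $N=\ell M$ with $\ell$ an odd prime. By Lemmas \ref{Ltwist} and \ref{Lharmonic}, the $N-3$ distinct numbers $\chi(z_0,z_M,z_{2M};-z_l)$ all lie in $H$. Thus $N\le6$. It remains to examine $N=6,5,3$ and $2$.

\emph{The case $N=6$.} In the coordinate $\chi(z_0,z_2,z_4;\,\cdot\,)$, the points $z_2$ and $z_4$ become $\infty$ and $0$. The points $-z_1$ and $-z_3$ become two distinct elements $s,s'$ of $H$. Hence
\[
\eta=\chi(z_2,z_4,-z_1;-z_3)=\pm\frac{s-s'}{s'} .
\]
The elements of $H$ are $3$-adic units, and any two of them differ by $\pm3$ or $\pm\frac32$. So $v_3(\eta)=1$. If $3$ is good for $c$, then Proposition \ref{Pgood} gives $v_3(\eta)=2\,\delta_3(z_0,z_2)$. If $3$ is bad, then Proposition \ref{Pbad} gives $3\mid v_3(\eta)$. Both are contradictions.

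\emph{The case $N=5$.} At a good place, all the numbers $\delta_v(z_i,z_j)$ with $i\ne j$ are equal. By Proposition \ref{Pbad} and Lemma \ref{Lharmonic}, every cross-ratio of four points of the cycle therefore lies in $H$. Move three points of the cycle to $0,1,\infty$. The other two become distinct elements $s,s'\in H$, and the quadruple $0,\infty,s,s'$ shows that $s/s'\in H$. But $s/s'\in\{-2,-\frac12,4,\frac14\}$.

\emph{The case $N=3$.} The only preimage of $\infty$ is $0$. So a cycle that meets $\{0,\infty\}$ is $0\mapsto\infty\mapsto c\mapsto0$, which forces $c^3=-1$ and $c=-1$. For any other cycle put $y_i=1/z_i$. Subtracting the equations $z_{i+1}=c+y_i^2$ gives
\[
\frac{y_2-y_1}{y_1y_2}=y_0^2-y_1^2,\qquad \frac{y_0-y_2}{y_2y_0}=y_1^2-y_2^2 ,
\]
and hence
\[
y_0(y_2-y_1)(y_1^2-y_2^2)=y_1(y_0-y_2)(y_0^2-y_1^2).
\]
Write $y_2=(1+s)y_1$ and $y_0=(1-xs)y_1$. The $y_i$ are distinct, so $s\ne0$ and $x\notin\{0,-1\}$. The equation becomes
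\[
xs^2+(x^3+x^2+2x-1)s-2(x^2+x+1)=0 .
\]
Its discriminant in $s$ is $x^6+2x^5+5x^4+10x^3+10x^2+4x+1$, which is not a square by (ii).

\emph{The case $N=2$.} A cycle that meets $\{0,\infty\}$ equals this set, and then $c=0$. For any other cycle, subtracting the two equations gives $z_0+z_1=(z_0z_1)^2$. Write $z_0/z_1=X/Y$ with $X,Y$ coprime integers. Then $X+Y\neq0$, and
\[
z_1^3=\frac{Y(X+Y)}{X^2},
\]
so $XY(X+Y)$ is a nonzero cube. Its three factors are pairwise coprime, so each is a cube. This contradicts (i).
\end{proof}

\begin{rem}
When $N$ is a power of $2$, the differences of any three indices cannot all have the same $2$-adic valuation. The twist $t$ in Lemma \ref{Ltwist} then need not cancel. It is supported on the good primes modulo which the length of the cycle is halved, and we have no control over these primes. We do not know whether $z^{-2}+c$ can have a rational cycle of length $2^k$ with $k\ge2$.
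\end{rem}

\begin{thebibliography}{Rem00}

\bibitem[DP20]{DP}
J.~R. Doyle and B.~Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem[Fal83]{Faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FPS97]{FPS}
E.~V. Flynn, B.~Poonen, and E.~F. Schaefer, \emph{Cycles of quadratic polynomials and rational points on a genus-$2$ curve}, Duke Math. J. \textbf{90} (1997), 435--463.

\bibitem[GJ26]{GJ}
V.~Goksel and R.~Jones, \emph{On the arithmetic of bicritical rational functions}, arXiv:2601.20122.

\bibitem[Ing19]{Ingram}
P.~Ingram, \emph{Canonical heights and preperiodic points for certain weighted homogeneous families of polynomials}, Int. Math. Res. Not. (2019), 4859--4879.

\bibitem[Loo21]{Looper}
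N.~R. Looper, \emph{Dynamical uniform boundedness and the $abc$-conjecture}, Invent. Math. \textbf{225} (2021), 1--44.

\bibitem[Maz77]{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem[Mor69]{Mordell}
L.~J. Mordell, \emph{Diophantine equations}, Academic Press, 1969.

\bibitem[Mor98]{Morton98}
P.~Morton, \emph{Arithmetic properties of periodic points of quadratic maps, II}, Acta Arith. \textbf{87} (1998), 89--102.

\bibitem[MS94]{MS94}
P.~Morton and J.~H. Silverman, \emph{Rational periodic points of rational functions}, Int. Math. Res. Not. (1994), 97--110.

\bibitem[MS95]{MS95}
P.~Morton and J.~H. Silverman, \emph{Periodic points, multiplicities, and dynamical units}, J. Reine Angew. Math. \textbf{461} (1995), 81--122.

\bibitem[Nar89]{Narkiewicz}
W.~Narkiewicz, \emph{Polynomial cycles in algebraic number fields}, Colloq. Math. \textbf{58} (1989), 151--155.

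\bibitem[Pas24]{Pasten}
H.~Pasten, \emph{Some families of polynomials satisfying uniform boundedness for rational preperiodic points}, arXiv:2408.13262.

\bibitem[Poo98]{Poonen}
B.~Poonen, \emph{The classification of rational preperiodic points of quadratic polynomials over $\QQ$: a refined conjecture}, Math. Z. \textbf{228} (1998), 11--29.

\bibitem[R\'em00]{Remond}
G.~R\'emond, \emph{D\'ecompte dans une conjecture de Lang}, Invent. Math. \textbf{142} (2000), 513--545.

\bibitem[Sto08]{Stoll}
M.~Stoll, \emph{Rational $6$-cycles under iteration of quadratic polynomials}, LMS J. Comput. Math. \textbf{11} (2008), 367--380.

\bibitem[Zha26]{Zhang}
R.~Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.

\end{thebibliography}

\end{document}
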